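\documentclass{article}

\usepackage{mathtools,amssymb,amsthm,esint,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ass}[equation]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\td}{\tilde{\delta}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\eps}{\varepsilon}

\title{The $L^p$ Mixed Boundary Value Problem for higher order elliptic equations: solvability in the plane and failure in higher dimensions}
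\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study higher order elliptic equations with Dirichlet data on one part of the boundary and Neumann data on the rest. For the biharmonic equation on planar Lipschitz domains we prove $L^p$ estimates for the nontangential maximal function of the Hessian when $p$ is close to $1$. In every dimension $n\geq3$ we show that these estimates can fail for all $p$ at once, although the domain is smooth, the Dirichlet part satisfies the corkscrew condition, and the interface is Ahlfors regular. If $n\geq4$, the same happens for every positive definite constant coefficient form of order at least four. This answers a question of Ott and Brown, in the geometric setting in which the second order problem is known to be solvable.
\end{abstract}

\section{Introduction}

Throughout this article, $\Omega\subset\R^n$, $n\geq2$, is a bounded Lipschitz domain with connected boundary. We divide $\partial\Omega$ into a nonempty, proper, relatively open subset $\D$ and its complement $\N$. The relative boundary $\Lambda$ of $\D$ is called the interface. For $m\geq2$ and a constant, real, symmetric, positive definite matrix $(A_{\beta\gamma})$, we set
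\begin{equation}\label{eq:form}
a(u,\varphi):=\int_\Omega\sum_{|\beta|=|\gamma|=m}A_{\beta\gamma}\,\partial^\gamma u\,\partial^\beta\varphi\,dx,\qquad L:=(-1)^m\sum_{|\beta|=|\gamma|=m} A_{\beta\gamma}\partial^{\beta+\gamma}.
\end{equation}
The main example is the \emph{plate form} with Poisson ratio $\nu$,
\begin{equation}\label{eq:plate}
a(u,\varphi)=\int_\Omega(1-\nu)\nabla^2u:\nabla^2\varphi+\nu\,\Delta u\,\Delta\varphi\,dx,\qquad -\frac1{n-1}<\nu<1,
\end{equation}
for which $L=\Delta^2$.

Let $H^m_\D(\Omega)$ consist of the functions in $H^m(\Omega)$ whose derivatives of order at most $m-1$ have zero trace on $\D$. A weak solution to the mixed boundary value problem is a function $u\in H^m(\Omega)$ with
\begin{equation}\label{eq:mixed}
\begin{cases}
u-f\in H^m_\D(\Omega),\\[2pt]
\displaystyle a(u,\varphi)=\int_\N\sum_{|\gamma|\leq m-1}g_\gamma\,\partial^\gamma\varphi\,d\sigma\quad\text{for all }\varphi\in H^m_\D(\Omega).
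\end{cases}
\end{equation}
Thus $Lu=0$ in $\Omega$, the function $f$ carries the Dirichlet data on $\D$, and $g=(g_\gamma)$ carries the Neumann data on $\N$. For the plate form and $n=2$, this is the equilibrium of a thin plate that is clamped along $\D$ and loaded by bending moments and shear forces along $\N$.
\medskip

The estimate we are after is
\begin{equation}\label{eq:goal}
\|\tN(\nabla^mu)\|_{L^p(\partial\Omega)}\lesssim\|g\|_{L^p(\N)}+\|f\|_{W\!A^p(\partial\Omega)},
\end{equation}
where $\tN$ is the averaged nontangential maximal function and
\[
\|f\|_{W\!A^p(\partial\Omega)}:=\sum_{|\gamma|\leq m-1}\|\partial^\gamma f\|_{W^{1,p}(\partial\Omega)}.
\]
When it holds, we say that $(M)_p$ is solvable (see Section \ref{sec:def}).

For the Laplacian, the problem of proving such an estimate appears in Kenig's book \cite[Problem 3.2.15]{Ken94}. Brown \cite{Bro94} solved it in $L^2$ when $\D$ and $\N$ meet at an angle smaller than $\pi$. Without such a condition $L^2$ estimates are false, but Ott and Brown \cite{OB13a} obtained $L^p$ estimates for $p$ close to $1$ whenever the interface is Lipschitz. Taylor, Ott and Brown \cite{TOB13} only require that $\D$ satisfies a corkscrew condition and that $\Lambda$ is Ahlfors regular of dimension close to $n-2$. Explicit ranges of $p$ can be found in \cite{DL20}. Recently, Dong and Ulmer \cite{DU26} showed that, under assumptions of this kind, solvability of the two pure problems implies solvability of the mixed problem near $p=1$ for every scalar second order operator in divergence form with real bounded measurable coefficients.

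At the end of \cite{OB13a}, Ott and Brown ask whether their theory extends to systems and to equations of higher order. The Lam\'e and Stokes systems have been treated under an angle condition \cite{BM09,BMMW10}, and the Lam\'e system in general planar Lipschitz domains \cite{OB13b}; see also the discussion in \cite{KL26}. For the biharmonic equation, the pure problems on Lipschitz domains have a well developed theory \cite{DKV86,Ver90,PV92,Ver05,She07}. The closest work on the mixed problem that we know of is the thesis of Venouziou \cite{Ven11}, which treats a class of polyhedra and contains examples of non-solvability there.
\medskip

We show that the answer for higher order equations depends on the dimension. The geometric hypotheses, Assumptions \ref{ass:cork} and \ref{ass:thin}, are stated in Section \ref{sec:geometry}. We say that $\Omega$ \emph{has a flat piece} if it coincides with a half-space near one of its boundary points.

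\begin{thm}\label{thm:main}
The following statements are true.
\begin{enumerate}[(a)]
\item\label{it:a} (Solvability for $n=2$) Let $a$ be the plate form, let $\Omega\subset\R^2$ have Lipschitz constant $l$, and let Assumption \ref{ass:cork} hold with constant $M$. There is $\alpha=\alpha(l,M,\nu)\in(0,1)$ such that, if Assumption \ref{ass:thin} holds for some $\eps<\alpha$, then $(M)_p$ is solvable for
\[
1<p<\min\Big\{2,\frac{1-\eps}{1-\alpha}\Big\}.
\]
\item\label{it:b} (Failure for $n=3$) Let $a$ be the plate form and let $\Omega\subset\R^3$ be a smooth domain with a flat piece. There is a set $\D$ that satisfies Assumption \ref{ass:cork} and has an Ahlfors $(n-2)$-regular interface, such that $(M)_p$ is not solvable for any $1\leq p<\infty$.
\item\label{it:c} (Failure for $n\geq4$) If $n\geq4$, the conclusion of \eqref{it:b} holds in every smooth domain with a flat piece and for every form \eqref{eq:form} with $m\geq2$.
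\end{enumerate}
\end{thm}

An Ahlfors $(n-2)$-regular interface satisfies Assumption \ref{ass:thin} with $\eps=0$, so the theorem of \cite{TOB13} applies to the Laplacian on the domains in \eqref{it:b} and \eqref{it:c}. Moreover, in a smooth domain the pure problems put no restriction on $p\in(1,\infty)$. Hence the implication of \cite{DU26} has no higher order analogue for $n\geq3$. Our sets $\D$ are countable unions of disjoint balls. We do not decide the special case in which $n\geq3$ and $\Lambda$ is locally a Lipschitz graph.

Part \eqref{it:a} is the counterpart for plates of the theorem in \cite{OB13b}. Its proof follows the scheme of \cite{OB13a,TOB13,DU26}: we decompose the boundary into Whitney balls relative to $\Lambda$, use the pure problems on each ball, and sum up by means of a small gain in the energy estimate.

For \eqref{it:b} and \eqref{it:c} we place two self-similar families of balls on the flat piece. The first accumulates at one point, where $\nabla^{m-1}u$ blows up; by duality this excludes an interval $[1,p_1]$. The second accumulates on a Cantor set of dimension just below $n-2$ and excludes $[p_1,\infty)$. Most of the required singular solutions come from the principle that an obstacle of small capacity hardly disturbs a polynomial. This principle goes back to \cite{MNP83} and underlies the counterexamples for the Dirichlet problem in \cite{PV92}. It does not give the blow-up at a point when $n=3$. There we use that a point force on a free boundary creates a logarithmically large slope, and we pass this amplification from one scale to the next. As a by-product we obtain the following.

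\begin{cor}\label{cor:gradient}
Let $n=3$ and let $a$ be the plate form. There are a disc $\Sigma\subset\partial\R^3_+$, a number $\rho\in(0,1)$, and a biharmonic function of finite energy in a half-ball centered at $0$, clamped on $\bigcup_{k\geq0}\rho^k\Sigma$ and free on the rest of the flat boundary, whose gradient is unbounded near $0$.
\end{cor}

In contrast, a biharmonic function that is clamped on the whole boundary has a locally bounded gradient in every three-dimensional domain \cite{MM09}.
\medskip

Sections \ref{sec:geometry} and \ref{sec:def} contain the geometric assumptions, the definitions, and the results on the pure problems that we use. Section \ref{sec:prelim} collects properties of solutions. The local estimates of Section \ref{sec:local} lead to the proof of Theorem \ref{thm:main} \eqref{it:a} in Section \ref{sec:plane}. We construct the singular solutions in Section \ref{sec:selfsimilar}, and deduce \eqref{it:b} and \eqref{it:c} in Section \ref{sec:failure}.

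\section{Geometry of the domain and of the Dirichlet set}\label{sec:geometry}

We write $\delta(x):=\operatorname{dist}(x,\partial\Omega)$ and $\td(x):=\operatorname{dist}(x,\Lambda)$. For $x\in\partial\Omega$ we put $\Delta_r(x):=\partial\Omega\cap B_r(x)$ and $T_r(x):=\Omega\cap B_r(x)$. We fix $r_0\leq1$ such that, in each ball $B_{r_0}(x)$ with $x\in\partial\Omega$ and after a rotation, $\Omega$ is the region above the graph of an $l$-Lipschitz function $\omega$.

\begin{ass}[Corkscrew condition]\label{ass:cork}
There is $M\geq1$ such that for all $\xi\in\Lambda$ and $r<r_0$ we can find $y\in\D$ with $\Delta_{r/M}(y)\subset\D\cap\Delta_r(\xi)$.
\end{ass}

\begin{ass}[Thin interface, with parameter $\eps\geq0$]\label{ass:thin}
For $0\leq t<1-\eps$, $\xi\in\Lambda$ and $r<r_0$,
\[
\int_{\Delta_r(\xi)}\td^{-t}\,d\sigma\leq C_t\,r^{n-1-t}.
\]
\end{ass}

Assumption \ref{ass:thin} implies $\sigma(\Lambda)=0$ if $\eps<1$. It holds if $\D$ satisfies Assumption \ref{ass:cork} and $\Lambda$ is Ahlfors $(n-2+\eps)$-regular \cite[Lemma 2.4]{TOB13}.

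In the plane we also use the boxes
\[
G_r(x):=\{y:|y_1-x_1|<r,\ \omega(y_1)<y_2<\omega(y_1)+r\},\qquad \kappa r<r_0,\quad\kappa:=2+l.
\]
They satisfy $T_{r/\kappa}(x)\subset G_r(x)\subset T_{\kappa r}(x)$. After rescaling, they are bi-Lipschitz images of a fixed rectangle and Lipschitz domains whose character depends only on $l$. If $\kappa r<\min\{\td(x),r_0\}$, then $\Delta_r(x)$ lies in an arc that avoids $\Lambda$, so it is either contained in $\D$ or disjoint from $\overline\D$.

\section{Maximal functions and boundary value problems}\label{sec:def}

Let $\Gamma(x):=\{y\in\Omega:|x-y|<2\delta(y)\}$ and
\[
F^*(y):=\Big(\fint_{B_{\delta(y)/2}(y)}|F|^2\Big)^{1/2},\qquad \tN(F)(x):=\sup_{y\in\Gamma(x)}F^*(y).
\]
In the truncated version $\tN_r(F)$ the supremum is restricted to $\delta(y)\leq r$. We need two standard inequalities.

\begin{lemma}\label{lem:embed}
For $x\in\partial\Omega$ and $r>0$,
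\[
\int_{T_r(x)}|F|\lesssim r\int_{\Delta_{4r}(x)}\tN(F)\,d\sigma,\qquad\text{and if }n=2,\quad\|F\|_{L^2(T_r(x))}\lesssim\int_{\Delta_{4r}(x)}\tN(F)\,d\sigma.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem it suffices to bound the corresponding norms of $F^*$ on $T_{5r/4}(x)$. For $y$ in this set, $\tN(F)\geq F^*(y)$ on a boundary ball of radius $\delta(y)$ inside $\Delta_{4r}(x)$. Let $E_t:=\Delta_{4r}(x)\cap\{\tN(F)>t\}$. By Vitali's lemma, the set $T_{5r/4}(x)\cap\{F^*>t\}$ has measure at most $Cr\sigma(E_t)$, and at most $C\sigma(E_t)^2$ if $n=2$. Integrate in $t$, using $t\sigma(E_t)\leq\int_{\Delta_{4r}(x)}\tN(F)\,d\sigma$ for the second claim.
\end{proof}

\begin{defin}[$(M)_p$]
Let $1\leq p<\infty$. We say that $(M)_p$ is \emph{solvable} if the weak solution to \eqref{eq:mixed} satisfies \eqref{eq:goal} for all $f\in C^\infty(\R^n)$ and $g\in L^\infty(\N)$, with a constant independent of $f$ and $g$.
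\end{defin}

\subsection{The pure problems for the biharmonic equation in the plane}

We write $a_G$ for the form integrated over $G$, and drop the subscript when the region is clear.

\begin{prop}[\cite{Ver90,PV92,PV95,KS11} for (R), \cite{Ver05,She07} for (N)]\label{prop:pure}
Let $G\subset\R^2$ be a bounded Lipschitz domain with connected boundary, let $a$ be the plate form, and let $1<p<2$.
\begin{enumerate}
\item[(R)] If $f\in H^3(G)$, $\Delta^2v=0$ and $v-f\in H^2_0(G)$, then
\[\|\tN(\nabla^2v)\|_{L^p(\partial G)}\lesssim\|f\|_{W\!A^p(\partial G)}.\]
\item[(N)] If $v\in H^2(G)$ and $|a_G(v,\varphi)|\leq C_0\big(\|\varphi\|_{L^{p'}(\partial G)}+\|\nabla\varphi\|_{L^{p'}(\partial G)}\big)$ for all $\varphi\in H^2(G)$, then
\[\|\tN(\nabla^2v)\|_{L^p(\partial G)}\lesssim C_0.\]
\end{enumerate}
The constants depend on $p$, $\nu$ and the Lipschitz character of $G$.
\end{prop}

By the Hahn--Banach theorem, the hypothesis of (N) says that $v$ is biharmonic with bending moment in $L^p(\partial G)$ and shear force in $W^{-1,p}(\partial G)$, which is the formulation in \cite{Ver05,She07}. The solutions constructed in the cited papers lie in $H^2(G)$ by Lemma \ref{lem:embed}. They therefore agree with the variational ones, up to affine functions in the case of (N).

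\section{Preliminaries: Regularity and decay of solutions}\label{sec:prelim}

Repeated use of Poincar\'e's inequality gives $\|u\|_{W^{m,q}(\Omega)}\lesssim\|\nabla^mu\|_{L^q(\Omega)}$ for $u\in H^m_\D(\Omega)$ and $q=1,2$. In particular, \eqref{eq:mixed} has a unique weak solution by the Lax--Milgram lemma.

Near a flat piece we write $x=(x',z)$, $Q_r:=B_r\cap\{z>0\}$ and $\Delta_r:=B_r\cap\{z=0\}$. A function is \emph{clamped} on a boundary set if its derivatives of order at most $m-1$ vanish there. It is \emph{free} on $\Delta_r$ if $a(u,\varphi)=0$ for all $\varphi\in H^m(\R^n_+)$ supported in $B_r$. The following is classical regularity theory for coercive forms \cite{Agm65}.

\begin{prop}[Regularity at a smooth boundary]\label{prop:smooth}
Let $u\in H^m(Q_{2r})$ solve $Lu=0$ and be either clamped or free on $\Delta_{2r}$. Then $u\in C^\infty(\overline{Q_r})$ and $\|u\|_{C^k(Q_r)}\leq C_{k,r}\|u\|_{L^1(Q_{2r})}$ for every $k$. If $\Omega$ is smooth, $W\in H_0^m(\Omega)$ and $LW\in C^\infty(\overline\Omega)$, then $W\in C^\infty(\overline\Omega)$.
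\end{prop}

For the plate form, integration by parts shows that a smooth biharmonic function is free exactly if
\begin{equation}\label{eq:free}
\partial_z^2u+\nu\Delta'u=0\quad\text{and}\quad\partial_z\Delta u+(1-\nu)\Delta'\partial_zu=0\quad\text{on }\{z=0\},
\end{equation}
where $\Delta'$ is the Laplacian in $x'$.

\subsection{Decay of the energy at the interface}\label{sub:decay}

In this subsection and in Sections \ref{sec:local} and \ref{sec:plane}, $n=2$, $a$ is the plate form, Assumption \ref{ass:cork} holds, and $1<s<p<2$. Let $u$ solve \eqref{eq:mixed}, let $v$ be the biharmonic function with $v-f\in H_0^2(\Omega)$, and set
\[
U:=u-v\in H^2_\D(\Omega),\qquad h:=|g|1_\N+\tN(\nabla^2v),\qquad \h(x,r):=\Big(\fint_{\Delta_r(x)}h^s\,d\sigma\Big)^{1/s}.
\]
By Proposition \ref{prop:pure} (R), $\|h\|_{L^p(\partial\Omega)}$ is bounded by the right-hand side of \eqref{eq:goal}. In all sums, $R$ runs through the numbers $2^{-j}R_*$, $j\geq0$, where $R_*:=4\operatorname{diam}\Omega$. The next lemma is proved by Widman's hole-filling technique \cite{Wid71}.

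\begin{lemma}\label{lem:decay}
There is $\alpha=\alpha(l,M,\nu)\in(0,1)$ such that for $\xi\in\Lambda$ and $0<r\leq R_*$,
\[
E(r):=\|\nabla^2U\|_{L^2(T_r(\xi))}\lesssim\sum_{R\geq r}\Big(\frac rR\Big)^\alpha R\,\h(\xi,R).
\]
\end{lemma}

\begin{proof}
Let $K:=2M\kappa^2$ and $Kr<r_0$, and take $y$ from Assumption \ref{ass:cork}. Since $\xi\notin\D$, the ball $\Delta_{r/2M}(y)\subset\D$ does not meet $B_{r/2M}(\xi)$. Hence it lies in the boundary of the connected region
\[
G':=G_{2\kappa r}(\xi)\setminus\overline{G_{r/(2M\kappa)}(\xi)}\subset T_{Kr}(\xi)\setminus T_{r/K}(\xi),
\]
which contains $T_{2r}(\xi)\setminus T_r(\xi)$. Poincar\'e's inequality, applied twice, gives
\[
r^{-2}\|U\|_{L^2(G')}+r^{-1}\|\nabla U\|_{L^2(G')}\lesssim\|\nabla^2U\|_{L^2(G')},
\]
and the same holds on $G_{2\kappa r}(\xi)$. Let $\chi$ be a standard cut-off function with $\chi=1$ on $B_r(\xi)$ and support in $B_{2r}(\xi)$. Then
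\[
a(U,\chi U)\geq cE(r)^2-C_1\big(E(Kr)^2-E(r/K)^2\big),
\]
where $c,C_1>0$ depend only on $l,M,\nu$. On the other hand,
\[
a(U,\chi U)=\int_\N\sum_{|\gamma|\leq1}g_\gamma\partial^\gamma(\chi U)\,d\sigma-a(v,\chi U)\lesssim r\,\h(\xi,8r)\,E(Kr).
\]
Here we used Lemma \ref{lem:embed} for $v$, and the planar trace inequality
\[\|\chi U\|_{L^{s'}(\partial\Omega)}+\|\nabla(\chi U)\|_{L^{s'}(\partial\Omega)}\lesssim r^{1/s'}E(Kr).\]
By Young's inequality,
\[
(c+C_1)E(r/K)^2\leq(c/2+C_1)E(Kr)^2+Cr^2\h(\xi,Kr)^2.
\]
Thus $E(r/K)\leq K^{-2\alpha}E(Kr)+Cr\,\h(\xi,Kr)$ for some $\alpha=\alpha(l,M,\nu)\in(0,1)$. We iterate this until the radius is comparable to $r_0$. There we use $\|\nabla^2U\|_{L^2(\Omega)}\lesssim\h(\xi,R_*)$, which follows in the same way by testing with $U$.
\end{proof}

\section{Local estimates away from the interface}\label{sec:local}

We now localize the two pure problems.

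\begin{lemma}\label{lem:local}
Let $K:=20\kappa^2$, $x\in\partial\Omega$ and $Kr<r_0$, and let $w\in H^2(\Omega)$ be biharmonic. Assume one of the following:
\begin{enumerate}[(i)]
\item $w$ is clamped on $\Delta_{Kr}(x)$, in which case we put $g=0$;
\item $a(w,\varphi)=\int_{\partial\Omega}\sum_{|\gamma|\leq1}g_\gamma\partial^\gamma\varphi\,d\sigma$ for all $\varphi\in H^2(\Omega)$ supported in $B_{Kr}(x)$.
\end{enumerate}
Then
\[
\|\tN_r(\nabla^2w)\|_{L^p(\Delta_r(x))}\lesssim\|g\|_{L^p(\Delta_{Kr}(x))}+r^{\frac1p-1}\|\nabla^2w\|_{L^2(T_{Kr}(x))}.
\]
\end{lemma}

\begin{proof}
We rescale to $r=1$ and set $G:=G_{20\kappa}(x)$ and $E:=\|\nabla^2w\|_{L^2(G)}$. After subtracting an affine function in case (ii), we have $\|w\|_{H^2(G)}\lesssim E$ in both cases. Let $\chi\in C_c^\infty(B_{20}(x))$ equal $1$ on $B_{10}(x)$, and put $V:=\chi w$. By the product rule, for $\varphi\in H^2(G)$,
\begin{equation}\label{eq:commutator}
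a_G(V,\varphi)=a(w,\chi\varphi)+\int_GF_2:\nabla^2\varphi+F_1\cdot\nabla\varphi+F_0\varphi\,dy,
\end{equation}
with $\|F_2\|_{H^1(G)}+\|F_1\|_{L^2(G)}+\|F_0\|_{L^2(G)}\lesssim E$. In particular,
\[\Delta^2V=\operatorname{div}(\operatorname{div}F_2-F_1)+F_0\quad\text{in }G.\]
We extend $\operatorname{div}F_2-F_1$ and $F_0$ by zero and convolve with the fundamental solution. This gives $W$ with $\Delta^2W=\Delta^2V$ in $G$ and $\|W\|_{H^3(G)}\lesssim E$.

The trace theorem gives $\|W\|_{W\!A^p(\partial G)}\lesssim E$. By Poincar\'e's inequality, $\tN(\nabla^2W)$ is bounded by a constant times the sum of $\|\nabla^3W\|_{L^2(G)}$ and the Hardy--Littlewood maximal function of the trace of $\nabla^2W$. So $\|\tN(\nabla^2W)\|_{L^2(\partial G)}\lesssim E$. The truncated cones over $\Delta_1(x)$, with their averaging balls, are the same for $\Omega$ and $G$ and lie in $\{\chi=1\}$. It therefore remains to estimate $\tN(\nabla^2(V-W))$ on $\partial G$.

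In case (i), $V\in H_0^2(G)$, and Proposition \ref{prop:pure} (R) applies with the data $-W$.

In case (ii), the functional $\ell(\varphi):=a_G(V-W,\varphi)-a(w,\chi\varphi)$ vanishes on $C_c^\infty(G)$. By \eqref{eq:commutator}, the coefficients of $\nabla^2\varphi$ in $\ell$ belong to $H^1(G)$. One integration by parts yields
\[
\ell(\varphi)=\int_{\partial G}b\cdot\nabla\varphi\,d\sigma+\ell'(\varphi),\qquad\|b\|_{L^2(\partial G)}\lesssim E,\quad|\ell'(\varphi)|\lesssim E\|\varphi\|_{H^1(G)}.
\]
Now $\ell'$ vanishes on $H_0^1(G)$, so $|\ell'(\varphi)|\lesssim E\|\varphi\|_{H^{1/2}(\partial G)}\lesssim E\|\varphi\|_{H^1(\partial G)}$. Since $p'>2$, the function $V-W$ satisfies the hypothesis of Proposition \ref{prop:pure} (N) with $C_0\lesssim E+\|g\|_{L^p(\Delta_K(x))}$.
\end{proof}

\section{Solvability in the plane - Proof of Theorem \ref{thm:main} (\ref{it:a})}\label{sec:plane}

We keep the notation of Section \ref{sub:decay}, and assume $p(1-\alpha)<1-\eps$. For $x\in\partial\Omega\setminus\Lambda$ we define
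\[
\Theta(x):=\sum_{R\geq\td(x)}\Big(\frac R{\td(x)}\Big)^{1-\alpha}\h(x,2R).
\]
Apply Lemma \ref{lem:decay} to $U$ at a point of $\Lambda$ closest to $x$, and Lemma \ref{lem:embed} to $v$. For any fixed $c>0$ we obtain
\begin{equation}\label{eq:Theta}
\frac1t\Big(\|\nabla^2U\|_{L^2(T_t(x))}+\|\nabla^2u\|_{L^2(T_t(x))}\Big)\lesssim\Theta(x)\quad\text{for }c\td(x)\leq t\leq3\operatorname{diam}\Omega.
\end{equation}

\noindent\textbf{Step 1: Reduction to $\Theta$.} Let $K$ be as in Lemma \ref{lem:local}. Cover $\partial\Omega\setminus\Lambda$ by Whitney balls $\Delta^i=\Delta_{r_i}(x_i)$ with $r_i=c\td(x_i)$. We take $c$ so small that $Kr_i<r_0$, that the balls $K\Delta^i$ have bounded overlap, and that each of them is contained in $\D$ or disjoint from $\overline\D$. We apply Lemma \ref{lem:local} (i) to $U$ in the first case, and Lemma \ref{lem:local} (ii) to $u$ in the second. Together with \eqref{eq:Theta}, this gives
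\[
\int_{\Delta^i}\tN_{r_i}(\nabla^2u)^p\,d\sigma\lesssim\int_{K\Delta^i}h^p\,d\sigma+\int_{\Delta^i}\Theta^p\,d\sigma.
\]
If $x\in\Delta^i$ and $y\in\Gamma(x)$ with $\delta(y)>r_i$, then $(\nabla^2u)^*(y)\lesssim\Theta(x)$ by \eqref{eq:Theta} with $t=3\delta(y)$. Since $\sigma(\Lambda)=0$, summation over $i$ yields
\[
\|\tN(\nabla^2u)\|_{L^p(\partial\Omega)}\lesssim\|h\|_{L^p(\partial\Omega)}+\|\Theta\|_{L^p(\partial\Omega)}.
\]

\noindent\textbf{Step 2: The bound for $\Theta$.} Choose $\mu$ with $1-\alpha<\mu<(1-\eps)/p$. By H\"older's inequality,
\[
\Theta(x)^p\lesssim\sum_{R\geq\td(x)}\Big(\frac R{\td(x)}\Big)^{\mu p}\h(x,2R)^p.
\]
Let $\Lambda_R$ be a maximal $R$-separated subset of $\Lambda$. The balls $\Delta_{2R}(\xi)$, $\xi\in\Lambda_R$, cover $\partial\Omega\cap\{\td\leq R\}$. Assumption \ref{ass:thin} with $t=\mu p$, which extends to radii up to $2R_*$ by a covering argument, gives
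\[
\int_{\partial\Omega}\Theta^p\,d\sigma\lesssim\sum_R\sum_{\xi\in\Lambda_R}R\,\h(\xi,4R)^p.
\]
By Assumption \ref{ass:cork}, each $\Delta_R(\xi)$ contains a ball $I_{\xi,R}$ of radius comparable to $R$ on which $\td\approx R$. These balls have bounded overlap as $\xi$ and $R$ vary. On $I_{\xi,R}$ we have $\h(\xi,4R)^s\lesssim\mathcal M(h^s)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $s<p$,
\[
\int_{\partial\Omega}\Theta^p\,d\sigma\lesssim\int_{\partial\Omega}\mathcal M(h^s)^{p/s}\,d\sigma\lesssim\int_{\partial\Omega}h^p\,d\sigma.
\]
This proves \eqref{eq:goal}. \qed

\begin{rem}
By density, the estimate extends to all $g\in L^p(\N)$ and to the closure of the smooth Dirichlet data in $W\!A^p(\partial\Omega)$. In the plane, $\tN(\nabla^2u)\in L^1(\partial\Omega)$ implies $u\in H^2(\Omega)$ by Lemma \ref{lem:embed}. So every solution in this class is the weak solution, and is unique.
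\end{rem}

\section{Self-similar solutions on a flat boundary}\label{sec:selfsimilar}

From now on $n\geq2$ and $m\geq2$ are arbitrary, unless stated otherwise. Functions may be complex valued, and the equations then hold for their real and imaginary parts.

\subsection{Patterns and their transfer operators}

\begin{defin}[Pattern]
A \emph{pattern} consists of a number $\rho\in(0,1)$, points $x_1,\dots,x_J\in\{z=0\}$, and a relatively open ball $\Sigma\subset\{z=0\}$, such that, with $\psi_i(x):=x_i+\rho x$, the sets
\[\overline\Sigma,\quad\psi_1(\overline{B_8}),\quad\dots,\quad\psi_J(\overline{B_8})\]
are pairwise disjoint and contained in $B_{1/4}$. For a word $I=(i_1,\dots,i_k)$ of length $|I|=k\geq0$ we put $\psi_I:=\psi_{i_1}\circ\dots\circ\psi_{i_k}$. The \emph{Dirichlet set} of the pattern is $D:=\bigcup_I\psi_I(\Sigma)$.
\end{defin}

By induction on $|I|$,
\begin{equation}\label{eq:selfsim}
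D\subset B_{1/4}\quad\text{and}\quad D\cap\psi_I(B_8)=\psi_I(D).
\end{equation}

\begin{lemma}\label{lem:geometry}
The set $D$ satisfies the corkscrew condition. If $J\rho^{n-2}<1$, then its relative boundary $\partial D$ is Ahlfors $(n-2)$-regular.
\end{lemma}

\begin{proof}
The set $\partial D$ consists of the spheres $\psi_I(\partial\Sigma)$ and the attractor of the maps $\psi_i$. If $J\rho^{n-2}<1$, the attractor has zero $(n-2)$-dimensional measure and the measures of the spheres are summable. By \eqref{eq:selfsim}, the cell $\psi_I(B_8)$ then carries the measure $c\rho^{|I|(n-2)}$.

Let $\xi\in\partial D$ and $\rho^k\leq r<\rho^{k-1}$. Either $\xi$ lies on a sphere with $|I|<k$, whose radius is $\gtrsim r$, or $\xi\in\psi_I(B_{1/4})$ with $|I|=k$, and then $\psi_I(\overline\Sigma)\subset B_r(\xi)$. Both cases give the corkscrew condition and the lower Ahlfors bound. The spheres with $|I|<k$ are at distance $\gtrsim r$ from each other, and the cells with $|I|=k$ are disjoint. So $B_r(\xi)$ meets a bounded number of each, which gives the upper bound.
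\end{proof}

Let $\V$ be the space of functions in $H^m(Q_1)$ that are clamped on $D$ and on the hemisphere $\{|x|=1,\ z>0\}$. We call $u\in H^m(Q_1)$ a \emph{solution} if it is clamped on $D$ and $a(u,\varphi)=0$ for all $\varphi\in\V$. Let
\[
\mathcal A:=Q_1\setminus\overline{Q_{1/2}},\qquad X:=H^m(\mathcal A),
\]
and fix a smooth function $\eta$ with $\eta=0$ on $B_{2/3}$ and $\eta=1$ outside $B_{3/4}$. For $f\in X$, let $Sf$ be the unique solution with $Sf-\eta f\in\V$. Then $\|Sf\|_{H^m(Q_1)}\lesssim\|f\|_X$, uniformly in the pattern. We define the \emph{transfer operator} $\T:X\to X$ by
\[
\T f:=\frac1J\sum_{i=1}^J\big((Sf)\circ\psi_i\big)\big|_{\mathcal A}.
\]
If $u$ is a solution, then $u=S(u|_{\mathcal A})$, and by \eqref{eq:selfsim} each $u\circ\psi_i$ is again a solution. Consequently,
\begin{equation}\label{eq:iterate}
\T^kf=J^{-k}\sum_{|I|=k}\big((Sf)\circ\psi_I\big)\big|_{\mathcal A}.
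\end{equation}
If $J=1$, $x_1=0$ and $f$ is an eigenvector with eigenvalue $\lambda\neq0$, then $U=Sf$ satisfies
\begin{equation}\label{eq:homog}
U\not\equiv0\quad\text{and}\quad U(\rho x)=\lambda U(x)\quad\text{for }x\in Q_1.
\end{equation}

\subsection{Eigenvalues for small balls}

\begin{prop}\label{prop:small}
Fix $\rho$, the points $x_i$, and the center $b$ of $\Sigma$. Let $\T_\tau$ be the transfer operator when $\Sigma$ has radius $\tau$. Let $j\in\{m-2,m-1\}$ and assume one of the following:
\begin{enumerate}[(i)]
\item $j=m-1$ and $J\rho^{n-2}<1$;
\item $J=1$, $x_1=0$ and $n+2j\geq2m$.
\end{enumerate}
Then $\T_\tau$ has an eigenvalue that tends to $\rho^j$ as $\tau\to0$.
\end{prop}

\begin{proof}
Let $\V_*$ be the space of functions in $H^m(Q_1)$ that are clamped on the hemisphere, with inner product given by $a$. The closed subspaces $\V_\tau$ increase as $\tau$ decreases. Let $\V_0$ be the closure of their union, and let $\Pi_\tau$, $\tau\geq0$, be the orthogonal projection onto $\V_\tau$. Define $Pf\in\V_*$ by $a(Pf,\varphi)=a(\eta f,\varphi)$ for all $\varphi\in\V_*$. Then
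\[S_\tau f=\eta f-\Pi_\tau Pf,\]
and we use this formula to define $S_0$ and $\T_0$.

We first show that the $\T_\tau$ are compact and converge to $\T_0$ in norm. The projections are self-adjoint and $\Pi_\tau\to\Pi_0$ strongly. Hence, if $f_k\rightharpoonup f$ and $0\leq\tau_k\to0$, then $S_{\tau_k}f_k\rightharpoonup S_0f$. For all small $\tau\geq0$, the functions $S_\tau f$ are free on $\psi_i(\Delta_8\setminus\overline{\Delta_{1/4}})$. By Proposition \ref{prop:smooth}, the $\T_\tau$ map the unit ball of $X$ into one fixed compact set. Thus $\T_{\tau_k}f_k\to\T_0f$ strongly, and likewise $\T_0f_k\to\T_0f$. This implies $\|\T_\tau-\T_0\|\to0$.

Nonzero eigenvalues of compact operators persist under perturbations that are small in norm. So it suffices to show $\T_0z^j=\rho^jz^j$. Since $a(z^j,\cdot)=0$ and $z^j\circ\psi_i=\rho^jz^j$, this follows once we know that $(1-\eta)z^j\in\V_0$. Let $Z$ be the closure of the set of all centers $\psi_I(b)$. A function in $\V_*$ that vanishes near $Z$ belongs to $\V_\tau$ for small $\tau$. We approximate $(1-\eta)z^j$ by such functions.

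In case (i), $Z$ is covered by $(k+1)J^k$ balls of radius $\rho^k$. Let $\zeta$ equal $1$ near $Z$, vanish at distance $\geq\rho^k$ from $Z$, and satisfy $|\nabla^i\zeta|\lesssim\rho^{-ik}$. Then
\[
\|\nabla^m(\zeta z^{m-1})\|_{L^2(Q_1)}^2\lesssim(k+1)J^k\rho^{k(n-2)}\to0\quad\text{as }k\to\infty.
\]

In case (ii), fix a smooth $\vartheta$ with $\vartheta=0$ on $(-\infty,1/2]$ and $\vartheta=1$ on $[1,\infty)$. For $y\in\{z=0\}$ let $\zeta_t(x):=\vartheta(\log|x-y|/\log t)$. For every smooth $\phi$,
\[
\|\nabla^m(\zeta_t\phi z^j)\|_{L^2(Q_1)}^2\lesssim o(1)+\frac1{|\log t|^2}\int_t^{\sqrt t}r^{n+2j-2m-1}\,dr\to0\quad\text{as }t\to0.
\]
Here $Z=\{0\}\cup\{\rho^kb:k\geq0\}$. We cut off first at $y=0$, and then at the finitely many points of $Z$ that remain.
\end{proof}

\subsection{A large eigenvalue in dimension three}

For $n\geq4$, Proposition \ref{prop:small} (ii) with $j=m-2$ produces an eigenvalue of modulus greater than $\rho^{m-1}$. For $n=3$ we keep the disc fixed and let $\rho$ tend to zero instead.

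\begin{prop}\label{prop:three}
Let $n=3$ and let $a$ be the plate form. There are a disc $\Sigma$ and $c>0$ such that, for all small $\rho$, the transfer operator $\T_\rho$ of the pattern with $J=1$ and $x_1=0$ has a real eigenvalue $\lambda$ with $|\lambda|\geq c\rho|\log\rho|$.
\end{prop}

\begin{proof}
All functions in this proof are real. Functions in $H^2$ are continuous in dimension three. In particular, a function that is clamped on $D_\rho:=\bigcup_{k\geq0}\rho^k\Sigma$ vanishes at $0$. Let
\[
\dot H:=\{q:\nabla^2q\in L^2(\R^3_+),\ \nabla q\in L^6(\R^3_+)\},\qquad\mathcal H:=\{q\in\dot H:q(0)=0\}.
\]
Then $\mathcal H$ is a Hilbert space with inner product $a$. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and write $\chi_t:=\chi(\cdot/t)$. Hardy's inequality, applied to $\nabla q$ and then along rays to $q$, gives
\[
\int_{\R^3_+}\frac{|q|^2}{|x|^4}+\frac{|\nabla q|^2}{|x|^2}\,dx\lesssim\|\nabla^2q\|^2_{L^2(\R_+^3)}\quad\text{for }q\in\mathcal H.
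\]
Therefore, in the norm of $\mathcal H$,
\begin{equation}\label{eq:cutoff}
\chi_tq\to0\ \text{ as }t\to0,\qquad\chi_tq\to q\ \text{ as }t\to\infty.
\end{equation}

\noindent\textbf{Step 1: The point force.} Let
\[
\Phi_0(x):=|x|-\frac{1+\nu}2\,z\log(|x|+z).
\]
The function $\log(|x|+z)$ is harmonic and its $z$-derivative is $1/|x|$. Hence $\Phi_0$ is biharmonic and $\Delta\Phi_0=(1-\nu)/|x|$. On $\{z=0\}\setminus\{0\}$ we have
\[
\partial_z^2\Phi_0=-\frac\nu{|x|},\qquad\Delta'\Phi_0=\frac1{|x|},\qquad\partial_z\Phi_0=-\frac{1+\nu}2\log|x'|,
\]
so \eqref{eq:free} holds there. Moreover $|\nabla^2\Phi_0|\lesssim1/|x|$, so $\Phi_0\in H^2(Q_r)$ for all $r$. By \eqref{eq:cutoff}, $a(\Phi_0,\varphi)=c_0\varphi(0)$ for all $\varphi\in H^2(\R^3_+)$ with bounded support, where $c_0:=a(\Phi_0,\chi)$. If $c_0$ were zero, $\Phi_0$ would be smooth at $0$ by Proposition \ref{prop:smooth}, which it is not. So $\Phi:=\Phi_0/c_0$ satisfies
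\begin{equation}\label{eq:Phi}
a(\Phi,\varphi)=\varphi(0),\qquad\Phi(\rho x)=\rho\Phi(x)+c_1(\rho\log\rho)\,z,\qquad c_1:=-\frac{1+\nu}{2c_0}\neq0.
\end{equation}

\noindent\textbf{Step 2: The choice of the disc.} For a disc $\Sigma$, the Lax--Milgram lemma gives a unique $w_\Sigma\in z+\dot H$ that is clamped on $\Sigma$ and satisfies $a(w_\Sigma,\varphi)=0$ for all $\varphi\in\dot H$ clamped on $\Sigma$. We claim that $w_\Sigma$ does not vanish identically on $\{z=0\}$.

Suppose it does. Let $v$ be the harmonic function with $\nabla v\in L^2$ and $v-1\in L^6$ whose trace is that of $\partial_zw_\Sigma$. By interior estimates, $zv\in z+\dot H$. The difference $zv-w_\Sigma\in\dot H$ is biharmonic and clamped on the whole plane, so $w_\Sigma=zv$. On $\{z=0\}\setminus\overline\Sigma$, the conditions \eqref{eq:free} now read
\[
2\partial_zv=0\quad\text{and}\quad(1+\nu)\partial_z^2v=0.
\]
Thus the harmonic function $\partial_zv$ has zero Cauchy data on an open set, and vanishes identically. Since $v-1\in L^6$, we get $v\equiv1$. This is impossible, because $v=0$ on $\Sigma$. The claim follows.

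After a translation and a dilation, we may therefore assume that $\overline\Sigma\subset B_{1/4}$ and $w_\Sigma(0)\neq0$. Then $0\notin\overline\Sigma$. Fix $r_1>0$ with $\overline{B_{r_1}}\cap\overline\Sigma=\emptyset$, and put $\chi_*:=\chi_{r_1/2}$. Let $\W_0$ be the space of functions in $\mathcal H$ that are clamped on $\Sigma$, let $\Pi_0$ be the orthogonal projection onto it, and set
\[
w:=(1-\chi)z+\Pi_0(\chi z),\qquad\F_0:=a(w,\chi_*).
\]
Then $w\in z+\mathcal H$ is clamped on $\Sigma$, $w(0)=0$, and $a(w,\cdot)=0$ on $\W_0$. If $\varphi\in\dot H$ is clamped on $\Sigma$, then $\varphi-\varphi(0)\chi_*\in\W_0$, so that $a(w,\varphi)=\F_0\varphi(0)$. If $\F_0$ were zero, we would get $w=w_\Sigma$, although $w(0)\neq w_\Sigma(0)$. Hence $\F_0\neq0$.

\medskip\noindent\textbf{Step 3: Asymptotics of $\T_\rho$.} Let $\W_\rho$ be the closed subspace of functions in $\mathcal H$ that are clamped on $D_\rho$ and constant on $\{|x|\geq r_1/\rho\}$. Let $\Pi_\rho$ be the orthogonal projection onto it. We have $\W_\rho\subset\W_0$, and by \eqref{eq:cutoff} every element of $\W_0$ is a limit of elements of $\W_\rho$ as $\rho\to0$. Thus $\Pi_\rho\to\Pi_0$ strongly.

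Let $\|f\|_X=1$ and $u:=S_\rho f$, and define
\[\F=\F_\rho(f):=a(u,\chi_*).\]
This is the total force on the discs inside $B_{r_1}$, and $|\F|\lesssim1$. Let $h\in H^2(Q_{r_1})$ be free on $\Delta_{r_1}$ and have the same Dirichlet data as $u-\F\Phi$ on the hemisphere $\{|x|=r_1\}$. By Proposition \ref{prop:smooth}, $\|h\|_{C^2(Q_{r_1/2})}\lesssim1$. Put $q:=u-\F\Phi-h$ in $Q_{r_1}$, and $q:=0$ elsewhere.

Suppose that $\varphi\in H^2(\R^3_+)$ vanishes outside $B_{r_1}$ and that $\varphi-\varphi(0)$ is clamped on $D_\rho\cap B_{r_1}=\rho D_\rho$. Then $\varphi-\varphi(0)\chi_*\in\V$, so $a(u,\varphi)=\F\varphi(0)$. By \eqref{eq:Phi}, $a(q,\varphi)=0$. After rescaling, this says that $\tilde q:=q(\rho\,\cdot)-q(0)\in\mathcal H$ is orthogonal to $\W_\rho$.

Let $Y:=\F\Phi(\rho\,\cdot)+h(\rho\,\cdot)-h(0)$. As $u(0)=\Phi(0)=0$, we have $u(\rho\,\cdot)=\tilde q+Y$ on $Q_2$. Hence $\tilde q+\chi Y\in\W_\rho$, and applying $\Pi_\rho$ gives
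\[
u(\rho\,\cdot)=\Pi_\rho(\chi Y)\quad\text{on }Q_1.
\]
By \eqref{eq:Phi} and the bound for $h$,
\[\chi Y=c_1\F\,(\rho\log\rho)\,\chi z+O(\rho)\quad\text{in }\mathcal H.\]
Also $\Pi_\rho(\chi z)\to\Pi_0(\chi z)$, and $\Pi_0(\chi z)=w$ on $Q_1$. Therefore
\begin{equation}\label{eq:rankone}
\frac{\T_\rho f}{\rho\log\rho}=c_1\F_\rho(f)\,w+\mathcal E_\rho f\quad\text{for all }f\in X,\qquad\text{where }\|\mathcal E_\rho\|_{X\to X}\to0.
\end{equation}

\noindent\textbf{Step 4: The eigenvalue.} We first check that $\F_\rho(w)\to\F_0$. For fixed small $t$ and sufficiently small $\rho$, the function $e:=S_\rho w-(1-\chi_t)w$ belongs to $\V$, and its extension by zero belongs to $\W_0$. Hence $a(S_\rho w,e)=a(w,e)=0$, that is, $a(e,e)=a(\chi_tw,e)$. By \eqref{eq:cutoff}, $S_\rho w\to w$ in $H^2(Q_1)$, which gives the claim.

For $\mu$ in the closed interval with endpoints $c_1\F_0/2$ and $2c_1\F_0$, put $f_\mu:=(\mu-\mathcal E_\rho)^{-1}w$. As $\rho\to0$, the continuous function $\mu\mapsto c_1\F_\rho(f_\mu)$ converges uniformly to $c_1\F_0/\mu$. For small $\rho$ it therefore takes the value $1$ at some $\mu$. For this $\mu$ we have $f_\mu\neq0$, and \eqref{eq:rankone} gives $\T_\rho f_\mu=\mu(\rho\log\rho)f_\mu$.
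\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gradient}]
For small $\rho$, Proposition \ref{prop:three} gives $|\lambda|>\rho$. The nonconstant function $U$ in \eqref{eq:homog} satisfies $\nabla U(\rho^kx)=(\lambda/\rho)^k\nabla U(x)$.
\end{proof}

\section{Failure of solvability - Proof of Theorem \ref{thm:main} (\ref{it:b}) and (\ref{it:c})}\label{sec:failure}

In the next two propositions, $\Omega$ is smooth, $\Omega\cap B_1=Q_1$, and $\D\cap B_1$ is the Dirichlet set $D$ of a pattern. Outside $B_1$ the set $\D$ is arbitrary. We assume that $\T f=\lambda f$ with $f\neq0$ and $\lambda\neq0$, and put $U:=Sf$.

Choose $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{2/3}$, and let $V:=\chi U\in H^m_\D(\Omega)$. By Proposition \ref{prop:smooth}, $U$ is smooth up to the boundary on the support of $\nabla\chi$. Since $a(U,\chi\varphi)=0$ for $\varphi\in H^m_\D(\Omega)$, the product rule gives $F_\gamma\in C^\infty(\overline\Omega)$ with
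\begin{equation}\label{eq:V}
a(V,\varphi)=\int_\Omega\sum_{|\gamma|\leq m}F_\gamma\,\partial^\gamma\varphi\,dx\quad\text{for all }\varphi\in H^m_\D(\Omega).
\end{equation}

\begin{prop}[Obstruction for large $p$]\label{prop:large}
If $|\lambda|(J\rho^{n-1})^{1/p}>\rho^m$, then there is a weak solution $u$ with zero Dirichlet data and smooth Neumann data such that $\tN(\nabla^mu)\notin L^p(\partial\Omega)$.
\end{prop}

\begin{proof}
Let $W\in H_0^m(\Omega)$ solve $LW=\sum(-1)^{|\gamma|}\partial^\gamma F_\gamma$. Then $W\in C^\infty(\overline\Omega)$ by Proposition \ref{prop:smooth}. Integration by parts in \eqref{eq:V} shows that $u:=V-W$ solves \eqref{eq:mixed} with zero Dirichlet data and smooth $g$. As $\nabla^mW$ is bounded, it suffices to prove $\tN(\nabla^mV)\notin L^p(\partial\Omega)$.

Let $|I|=k\geq1$. The function $U\circ\psi_I$ is clamped on $\Sigma$ and free on $\Delta_8\setminus\overline{\Delta_{1/4}}$. By Proposition \ref{prop:smooth}, Poincar\'e's inequality and Lemma \ref{lem:embed},
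\[
\|U\circ\psi_I\|_X\lesssim\|U\circ\psi_I\|_{L^1(Q_2)}\lesssim\|\nabla^m(U\circ\psi_I)\|_{L^1(Q_2)}\lesssim\rho^{km}\fint_{\psi_I(\Delta_8)}\tN(\nabla^mV)\,d\sigma,
\]
with constants independent of $I$. The sets $\psi_I(\Delta_8)$ with $|I|=k$ are disjoint, and their total measure is comparable to $(J\rho^{n-1})^k$. We average over $I$ and use \eqref{eq:iterate} and H\"older's inequality to get
\[
|\lambda|^k\|f\|_X\lesssim\rho^{km}(J\rho^{n-1})^{-k/p}\|\tN(\nabla^mV)\|_{L^p(\partial\Omega)}.
\]
Letting $k\to\infty$ shows that the last norm is infinite.
\end{proof}

\begin{prop}[Obstruction for small $p$]\label{prop:smallp}
Let $J=1$, $x_1=0$ and $1\leq p<\infty$. If $|\lambda|\rho^{(n-1)/p'}>\rho^{m-1}$, then $(M)_p$ is not solvable.
\end{prop}

\begin{proof}
Assume that $(M)_p$ is solvable. Take $g_\gamma\in L^\infty(\N)$ for $|\gamma|=m-1$, let all other data be zero, and let $u$ be the weak solution. By \eqref{eq:V}, the symmetry of $a$, Poincar\'e's inequality and Lemma \ref{lem:embed},
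\begin{align*}
\Big|\int_\N\sum_{|\gamma|=m-1}g_\gamma\partial^\gamma V\,d\sigma\Big|=|a(V,u)|&\lesssim\|\nabla^mu\|_{L^1(\Omega)}\\
&\lesssim\|\tN(\nabla^mu)\|_{L^1(\partial\Omega)}\lesssim\|g\|_{L^p(\N)}.
\end{align*}
Since $V$ is clamped on $\D$, duality gives $\nabla^{m-1}V\in L^{p'}(\partial\Omega)$. By \eqref{eq:homog} and H\"older's inequality,
\[
\big(|\lambda|\rho^{1-m}\big)^k\fint_{\Delta_{1/2}}|\nabla^{m-1}U|\,d\sigma=\fint_{\Delta_{\rho^k/2}}|\nabla^{m-1}U|\,d\sigma\lesssim\rho^{-k(n-1)/p'}.
\]
Letting $k\to\infty$, we find $\nabla^{m-1}U=0$ on $\Delta_{1/2}$. Then the trace of $\nabla^{m-2}U$ is constant on $\Delta_{1/2}$, and it is zero because it vanishes on $\Sigma$. Repeating this argument, we see that $U$ is clamped on all of $\Delta_{1/2}$. By Proposition \ref{prop:smooth}, $|U(x)|\lesssim|x|^m$ near $0$. This contradicts \eqref{eq:homog}, since $|\lambda|>\rho^m$.
\end{proof}

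\begin{proof}[Proof of Theorem \ref{thm:main} \eqref{it:b} and \eqref{it:c}]
We first choose a pattern with $J=1$, $x_1=0$ and an eigenvalue $|\lambda|>\rho^{m-1}$. For $n=3$ and the plate form, Proposition \ref{prop:three} provides one. For $n\geq4$ we use Proposition \ref{prop:small} (ii) with $j=m-2$. There is $p_1>1$ such that the hypothesis of Proposition \ref{prop:smallp} holds for all $p\in[1,p_1]$.

Next we choose a second pattern, whose parameters we again call $\rho$ and $J$. Take $\rho$ small, with $\rho^{1-1/p_1}<1/8$, and an integer $J$ with
\[
\tfrac14\rho^{2-n}\leq J\leq\tfrac12\rho^{2-n}.
\]
The ball $B_{1/4}$ has room for about $\rho^{1-n}$ disjoint balls of radius $8\rho$ centered on $\{z=0\}$. So, for small $\rho$, we can place the points $x_1,\dots,x_J$ and the center of $\Sigma$. If $\Sigma$ is small enough, Proposition \ref{prop:small} (i) yields an eigenvalue with $|\lambda|\geq\rho^{m-1}/2$. Hence
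\begin{equation}\label{eq:choice}
|\lambda|(J\rho^{n-1})^{1/p_1}\geq\tfrac18\rho^{m-1+1/p_1}>\rho^m,
\end{equation}
which is the hypothesis of Proposition \ref{prop:large} for $p_1$.

Now take two disjoint balls centered on the flat piece in which $\Omega$ coincides with the half-space. Place a translated and dilated copy of the Dirichlet set of one pattern in each, and let $\D$ be the union of the two copies. Both patterns satisfy $J\rho^{n-2}<1$. By Lemma \ref{lem:geometry}, $\D$ satisfies Assumption \ref{ass:cork} and $\Lambda$ is Ahlfors $(n-2)$-regular.

Solvability is invariant under translations and dilations of the domain. The first copy therefore excludes $(M)_p$ for $1\leq p\leq p_1$. The second copy gives a solution with smooth data for which $\tN(\nabla^mu)\notin L^{p_1}(\partial\Omega)$. Since $\partial\Omega$ has finite measure, this excludes $(M)_p$ for all $p\geq p_1$.
\end{proof}

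\begin{rem}
The range in Theorem \ref{thm:main} \eqref{it:a} has to depend on $\D$, even on a fixed smooth domain. For $n=2$, Proposition \ref{prop:small} (ii) applies with $J=1$ and $j=m-1$, and \eqref{eq:choice} holds for any given $p_1>1$ once $\rho$ and $\Sigma$ are small. The resulting interface is a lacunary sequence together with its limit, so it satisfies Assumption \ref{ass:thin} with $\eps=0$. By Proposition \ref{prop:large}, $(M)_p$ fails for all $p\geq p_1$.
\end{rem}

\begin{rem}
The proof of \eqref{it:c} does not use that the equation is scalar. After multiplying $z^j$ by a constant vector, it applies to every system of order $2m\geq4$ with a constant symmetric positive definite form.
\end{rem}

\end{document}
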